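\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Parallel Multiple-Worm Quantum Monte Carlo\\ with a Size-Independent Autocorrelation Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a parallel multiple-worm algorithm in continuous imaginary time for hard-core bosons and spin-1/2 XXZ magnets, and prove its efficiency. Worms are generated by a source field $\eta$ and by a source layer at the temporal boundary that vanishes with $\eta$. For hopping $t$ and interaction $|V|\le 2t$, every observable decorrelates in $O((J/\eta)^2)$ sweeps, where $J$ is the local energy scale. The bound is independent of the system size, the temperature and the number of processors, and the exponent 2 is optimal. On a $d$-dimensional lattice, thermalization takes a number of sweeps polylogarithmic in the space-time volume. There is no Trotter error.
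\end{abstract}

\maketitle

Worldline quantum Monte Carlo (QMC) owes much of its reach to the loop \cite{Loop} and worm \cite{Worm,DLA} updates. Loop updates run well on large parallel machines \cite{Todo}, but become inefficient in a general magnetic field or chemical potential. Worm updates tolerate such fields, but a single worm is a serial object. Masaki-Kato \textit{et al.}\ \cite{PMWA} removed this obstacle with the parallelized multiple-worm algorithm (PMWA), which fills space-time with worms by a source field $\eta$ and extrapolates to $\eta=0$. Its efficiency was established empirically. The statistical error at a fixed number of sweeps grew as the power $0.09$ of the number of domains, and no bound was given on the autocorrelation time as a function of the size, the temperature or $\eta$.

Rigorous results have come from another direction. Polynomial-time sampling was proved for XY models \cite{BG,RT} and at high temperature \cite{CS,SA}. Chen and Liu \cite{CL} recently reached the Heisenberg point through an algorithm for common bases of two matroids (see also Refs.~\cite{OAI,RTPZ}). Their Poincar\'e inequality is the closest precursor of this work, since its constant is set by a local curvature and does not grow with the number of variables. Logarithmic mixing times are also known for related discrete models \cite{CLV,BR}. These low-temperature results concern finitely many binary variables. They reach a quantum model through a Trotter decomposition, whose cost diverges as the time step goes to zero.

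In this Letter we present a multiple-worm algorithm that works directly in continuous time, and whose Markov chain does not depend on the domain decomposition. We bound its autocorrelation time uniformly in the size and the temperature, with the optimal power of $\eta$, and we give a thermalization schedule of polylogarithmic length. To our knowledge these are the first such guarantees for a continuous-time worm algorithm for these models. All results are analytical and are proved in the Supplemental Material.

We consider hard-core bosons on a graph with $N$ sites,
\begin{align}
H_\eta={}&\sum_{\langle ij\rangle}\big[-t_{ij}(b_i^\dagger b_j+b_j^\dagger b_i)+V_{ij}n_in_j\big]\nonumber\\
&-\sum_i(\mu_in_i+\eta X_i),
\end{align}
with $X_i=b_i+b_i^\dagger$, $t_{ij}\ge0$ and $\eta>0$. Fix any $J$ such that
\begin{equation}
J>\eta+|\mu_i|+\sum_j(t_{ij}+|V_{ij}|)\quad\text{for all }i,
\end{equation}
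and put $R=J/\eta$ and $\cV=N(1+\beta J)$. The algorithm is valid for any $V_{ij}$. Our upper bounds assume
\begin{equation}
|V_{ij}|\le 2t_{ij}.\label{cond}
\end{equation}
This is the Lee--Yang regime of Ref.~\cite{SF}. It contains the XY model, the Heisenberg ferromagnet and the bipartite Heisenberg antiferromagnet, with arbitrary longitudinal fields.

\textit{Source layer}.---We supplement the source by one layer at the temporal boundary and sample
\begin{equation}
Z=\Tr\big(Se^{-\beta H_\eta}\big),\qquad S=\prod_i(1+\ve X_i),
\end{equation}
with $1/R\le\ve\le1$. For thermal calculations we take $\ve=\eta/J$, which adds as much source as a time interval $1/J$ contains. The partition function $Z_0$ without any source is the worm-free part of $Z$, and operator norms give
\begin{equation}
Z_0\le Z\le e^{N(\ve+\beta\eta)}Z_0.\label{bias}
\end{equation}
For $\ve=1$, $S$ is a multiple of the projector onto the uniform superposition, and we obtain ground-state projector QMC for $H_\eta$ itself.

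A configuration is a path $x_\tau$, $0\le\tau\le\beta$, of sets of occupied sites. Its events are kinks (hops), heads (annihilations) and tails (creations). Its weight has a factor $t_{ij}$ for each kink, a factor $\eta$ for each head or tail, and the factor $e^{-\int E(x_\tau)d\tau}\langle x_0|S|x_\beta\rangle$, where $E$ is the diagonal energy. Heads, tails and mismatches between $x_0$ and $x_\beta$ are all called worms. We write $\pi$ for the normalized weight.

\textit{Block update}.---A block is one site $j$ during one of the overlapping time windows
\[
I_m=\big((m-1)/J,\,(m+1)/J\big)\cap[0,\beta],\quad m=0,1,\dots.
\]
We redraw $n_j(\tau)$ in the window from its exact conditional distribution, with all other occupations fixed. This extends the single-site heat bath of Refs.~\cite{KRSZ,STZ}. Between two jumps of the neighbors, site $j$ evolves with the $2\times2$ matrix
\begin{equation}
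e^{s(\eta X_j-U_jn_j)},\qquad U_j=\sum_iV_{ij}n_i-\mu_j,\label{prop}
\end{equation}
where $s$ is the elapsed time. At a jump of a neighbor $i$ we insert
\begin{equation}
\begin{cases}
1&\text{for a kink to a third site},\\
\eta+t_{ij}b_j^\dagger&\text{otherwise, if $i$ is emptied},\\
\eta+t_{ij}b_j&\text{otherwise, if $i$ is filled}.
\end{cases}\label{ins}
\end{equation}
At the temporal boundary we insert $1+\ve X_j$. The two terms in Eq.~(\ref{ins}) decide whether the jump is a worm on $i$ or half of a kink. This choice is what moves worms through space.

After drawing the states at these insertions, we fill each interval with worms. Let $B=1+(\eta X_j-U_jn_j)/J$, which has nonnegative entries. For an interval of length $s$ with end states $n,n'$, we draw an integer $k$ with weight $(Js)^k\langle n'|B^k|n\rangle/k!$. We choose $k$ uniform times and draw the intermediate states from the product $B^k$. The changes of state are the new worms.

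\textit{Domain decomposition}.---Color the sites so that two sites of the same color are at distance at least 3. A class consists of all blocks with a given color and a given parity of $m$. If a class contains both ends of a site's time axis, those two windows count as one block. The number $q$ of classes is bounded in terms of the maximum degree. On an $L\times L$ torus with $L$ divisible by 5, the color $r_1+2r_2 \bmod 5$ of the site $(r_1,r_2)$ gives $q=10$.

The blocks of a class are conditionally independent and can be updated at once. Space-time may therefore be divided among processors in any way, down to one block each, without changing the Markov chain. No separate boundary update is needed.

\textit{Pseudo code}.---In one sweep, each processor performs Steps 1--3 for the classes $c=1,\dots,q$ in turn.

\noindent(Step 1) Exchange the worldlines within two sites and one window of the domain boundary.

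\noindent(Step 2) For each block of class $c$, form the product of the matrices (\ref{prop}) and (\ref{ins}), and draw the states at the insertions.

\noindent(Step 3) Fill the intervals with worms.

\noindent(Step 4) After the last class, perform measurements.

\textit{Performance}.---The update of class $c$ acts on observables as an orthogonal projection $P_c$ in $L^2(\pi)$. A sweep acts as $P=P_1\cdots P_q$.

\smallskip\noindent\textbf{Theorem 1.} \textit{Assume Eq.~(\ref{cond}). For every graph, every $\beta$ and every $f\in L^2(\pi)$,}
\begin{equation}
\Var f\le73R^2\sum_{c=1}^q\|f-P_cf\|^2.\label{poinc}
\end{equation}
\textit{If $f$ has mean zero, then}
\begin{equation}
\|Pf\|\le e^{-1/T_0}\|f\|,\qquad T_0=73q^2(J/\eta)^2.\label{gap}
\end{equation}

An equilibrium average over $M$ sweeps thus has variance at most $(2T_0+1)\Var f/M$, for any number of domains. This covers global observables, such as winding numbers, and holds in the superfluid phase and at critical points. At bounded degree a sweep takes $O(\cV)$ arithmetic operations on average (Sec.~S-VI).

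The proof represents any observable by a field of velocities for the worm heads. The variance is exactly a local quadratic form in this field, and Eq.~(\ref{cond}) makes the form positive. Cutting the field into blocks increases the form by at most a factor $O(R^2)$.

Theorem 1 also yields fast thermalization. We start from decoupled sites and switch on the bonds in short, well-separated pieces, sweeping around each new piece.

\smallskip\noindent\textbf{Theorem 2.} \textit{Assume Eq.~(\ref{cond}) on a subgraph of the $d$-dimensional cubic lattice or torus, with $q$ bounded in terms of $d$. For $0<\delta<1$ let}
\[
T=\big\lceil T_0\,[R^2+\ln(d\cV/\delta)]\big\rceil .
\]
\textit{The schedule of Sec.~S-VI produces a configuration within total variation distance $\delta$ of $\pi$ in $O(T^{d+2})$ parallel sweeps. The implied constant depends only on $d$.}
\smallskip

At fixed $J/\eta$ and bounded $1/\delta$, the total work is therefore $\cV\,\mathrm{polylog}\,\cV$, and the parallel time is $\mathrm{polylog}\,\cV$.

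The extrapolation in $\eta$ can be avoided at polynomial cost. For $\ve=\eta/J=1/\cV$, Eq.~(\ref{bias}) shows that a fraction at least $1/e$ of the configurations is free of worms. These follow the source-free measure exactly, and $T_0=73q^2\cV^2$.

\textit{Optimality}.---Neither the power of $\eta$ nor the constant in Eq.~(\ref{cond}) can be improved.

\smallskip\noindent\textbf{Theorem 3.} \textit{(a) Fix $\beta$, $J$ and a graph with some $t_{ij}>0$, and let $\ve=\eta/J\to0$. Some observable has normalized autocorrelation at least $1-O(k\eta^2)$ after $k$ sweeps.}

\textit{(b) For any $V<-2t<0$ there are fixed $\beta,\mu,\eta$ and graphs of degree 3 on which the autocorrelation time is exponential in $N$.}
\smallskip

On a torus, part (a) extends to every $\pi$-preserving update that cannot change the spatial winding number between two worm-free configurations. It shows that $\eta^{-2}$ is the best bound valid for all sizes. A particular large system may relax faster.

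We have shown that a continuous-time multiple-worm algorithm can be parallelized with an autocorrelation time independent of the volume, the temperature and the number of domains. The proof uses the source layer, and does not give this uniformity for $\ve=0$. It also does not cover $V>2t$, which includes the benchmark point $V=3t$ of Ref.~\cite{PMWA}. The constants are not optimized, and we have made no numerical comparison with the PMWA.

\subsection{Supplemental Material}

The proof of Theorem 1 occupies Secs.~S-I to S-V. The variance identity is a continuous-time counterpart of the Bochner-type method of Ref.~\cite{CL}. We use fields that depend only on the past, as in triangular transport \cite{Knothe} and in martingale proofs of path-space inequalities \cite{CHL}. The cutting step follows the analysis of overlapping Schwarz methods \cite{TW}. For use in Sec.~S-VI, we allow $t_{ij}$ and $V_{ij}$ to be piecewise constant in $\tau$.

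\subsection{S-I. Notation and a ratio bound}

Let $K=-H_\eta$, and let $\cU(\tau',\tau)$ be its time-ordered exponential. A history is a configuration restricted to $[0,\tau]$, and $x$ denotes its current state. For fixed $x_0$, let $W_\tau$ be the weight measure on histories, without the factor $S$. The total weight of all continuations of a history is
\[
\psi_\tau(x)=\langle x_0|S\,\cU(\beta,\tau)|x\rangle>0 .
\]
We write $x\oplus j$ for $x$ with site $j$ flipped, and $x-j$ when the flip removes a particle.

\smallskip\noindent\textbf{Lemma 1.} \textit{For all $x,j,\tau$, $\psi_\tau(x\oplus j)\le R\,\psi_\tau(x)$.}

\textit{Proof.} Put $\Delta_j(x)=R\psi(x)-\psi(x\oplus j)$. All $\Delta_j(x)\ge0$ at $\tau=\beta$, because $\ve\ge1/R$. We evolve backward with $-\partial_\tau\psi=K\psi$. Suppose that all $\Delta$'s are nonnegative and that $\Delta_j(x)=0$. The contributions to $-\partial_\tau\Delta_j(x)$ are as follows.

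Events not involving $j$ give nonnegative multiples of other $\Delta_j(x')$. The source at $j$ gives $\eta(R^2-1)\psi(x)$. The diagonal part gives at least $-R|U_j|\psi(x)$. Hops on a bond $jk$ give at least $-t_{jk}\psi(x\oplus k)\ge-Rt_{jk}\psi(x)$.

The sum is at least
\[
[\eta(R^2-1)-R(J-\eta)]\psi(x)=(J-\eta)\psi(x)>0 .
\]
Hence no $\Delta_j(x)$ can become negative. $\square$
\smallskip

For a function $h$ of histories, define
\[
\langle h\rangle_i=\frac1Z\sum_{x_0}\int_0^\beta\!d\tau\int dW_\tau\;n_i\,h\,\psi_\tau(x-i).
\]
Define $\langle h\rangle_{ij}$ in the same way with $n_in_j\,h\,\psi_\tau(x-i-j)$. With $\E$ the expectation under $\pi$, the mean of the sum of $h$ over the heads on $i$ is $\eta\langle h\rangle_i$. For $h\ge0$, Lemma 1 gives
\begin{equation}
\begin{gathered}
\langle n_jh\rangle_i\le R\langle h\rangle_{ij},\qquad
\langle h\rangle_{ij}\le R\langle h\rangle_i,\\
\E\int_0^\beta n_ih\,d\tau\le R\langle h\rangle_i .
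\end{gathered}\label{ratio}
\end{equation}
Time-dependent couplings are understood to stand inside the brackets.

We also use the operator
\[
\cA h=\partial_\tau h-E(x)h+\sum_e k_e\,h^e .
\]
Here $e$ runs over the possible events, $k_e$ is the amplitude $t_{ij}$ or $\eta$, and $h^e$ is the value just after appending $e$. Differentiating the time-ordered integrals gives
\begin{equation}
\frac{d}{d\tau}\int dW_\tau\,h=\int dW_\tau\,\cA h.\label{fwd}
\end{equation}

\subsection{S-II. Integration by parts}

Order the sites. A \textit{field} $\phi$ assigns a real number $\phi_j$ to every history and every occupied site $j$, measurably and subject to three conditions.

(i) Along any configuration, $\phi_j$ is absolutely continuous on each interval during which $j$ is occupied. In particular, it does not jump at events elsewhere.

(ii) At $\tau=0$, $\phi_j=a_j(x_0)$, where $a_j$ depends only on the sites before $j$. Thus $a_j$ is also defined for $j\notin x_0$.

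(iii) For some $C$, $|\phi_j|+|\dot\phi_j|\le C^{1+k}$ on histories with $k$ events.

Histories with $k$ events have total weight at most $C'^k/k!$, so (iii) makes all integrals below converge.

For an empty site $j$, let $\phi_j^+$ be the value of $\phi_j$ just after appending a tail on $j$. Let $\phi_j^{ij}$ be its value just after appending a hop $i\to j$. For $i\in x$, put
\begin{gather*}
d_i=\dot\phi_i-U_i\phi_i,\qquad
g_{ij}=\begin{cases}\phi_j^{ij}&j\notin x,\\-\phi_j&j\in x,\end{cases}\\
u_i=d_i+\sum_jt_{ij}g_{ij}.
\end{gather*}
For a history on $[0,\tau]$, define
\[
G=\sum_{\rm heads}\frac{u_i}{\eta}+\eta\int_0^\tau\Big(\sum_{j\notin x}\phi_j^+-\sum_{j\in x}\phi_j\Big)d\tau',
\]
where $u_i$ is evaluated at the site of the head, just before it. For a full configuration, define
\begin{equation}
D(\phi)=G(\beta)+\sum_{j\notin x_0}a_js_j-\sum_{j\in x_\beta}\phi_j(\beta)s_j'.\label{D}
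\end{equation}
Here $s_j$ and $s'_j$ are the factors by which $\langle x_0|S|x_\beta\rangle$ changes when $j$ is flipped in $x_0$ and in $x_\beta$, respectively. Both equal $\ve$ if $n_j(0)=n_j(\beta)$, and $1/\ve$ otherwise.

For $p=0,1$, let $\chi_p(\tau)$ be the sum of $\max(0,1-|J\tau-m|)$ over all $m$ of parity $p$. Then $\chi_0+\chi_1=1$ and $|\dot\chi_p|\le J$. For a class $c$ of parity $p$, set $\phi_j^c=\chi_p\phi_j$ on the sites of its color and $\phi^c_j=0$ elsewhere. These are fields, and $\phi=\sum_c\phi^c$.

\smallskip\noindent\textbf{Lemma 2.} \textit{For every field, $\E D(\phi)=0$ and $P_cD(\phi^c)=0$.}

\textit{Proof.} By linearity we may assume that only $\phi_j$ is nonzero. Mark a head on $j$ and fix everything except its time $\tau$. This time ranges over $(\sigma,\sigma')$, from the preceding filling of $j$ (or $0$) to the next filling (or $\beta$). The weight is $\eta w(\tau)$ with $\dot w=-U_jw$. By (i),
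\begin{equation}
\int_\sigma^{\sigma'}d_j\,w\,d\tau+\phi_j(\sigma)w(\sigma)-\phi_j(\sigma')w(\sigma')=0.\label{ibp}
\end{equation}
Now integrate over the rest of the configuration. The first term gives the sum of $d_j/\eta$ over the heads on $j$. In the other two terms the head merges with an endpoint, in one of three ways.

If the endpoint is a kink $i\to j$, the result is a head on $i$, with the weight $t_{ij}$ in place of $\eta$. Site $j$ is then empty at a lower endpoint and occupied at an upper one. This gives $t_{ij}g_{ij}/\eta$ at each head on $i$.

If the endpoint is a tail, both worms disappear and leave a factor $\eta\,d\tau$. This gives the integral in $G$.

If the endpoint is $0$ or $\beta$, then $j$ is flipped in $x_0$ or $x_\beta$. This gives the last two terms of Eq.~(\ref{D}).

The total is $Z\,\E D(\phi)$, which therefore vanishes.

For the second claim, multiply by a bounded function of the occupations outside the class $c$. Sliding and merging the head leave the occupations of all other sites unchanged. The function is thus constant while the head stays in one window of the class. Since $\chi_p$ vanishes outside these windows, Eq.~(\ref{ibp}) holds with the function inserted. $\square$

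\subsection{S-III. The variance identity}

Define
\begin{align*}
Q_1&=\eta^{-1}\sum_i\langle u_i^2\rangle_i,\qquad
Q_2=2\eta\sum_i\langle\phi_i^2\rangle_i,\\
Q_3&=2\sum_{\langle ij\rangle}\big\langle t_{ij}(\phi_i^2+\phi_j^2)+V_{ij}\phi_i\phi_j\big\rangle_{ij},\\
Q_4&=\E\sum_jz_j .
\end{align*}
The boundary term $z_j$, and a polynomial $m_j$ used below, depend on $n_j(0)n_j(\beta)$. With $a=a_j$ and $\phi=\phi_j(\beta)$, they are
\[
\begin{array}{c|c|c}
&z_j&m_j(\lambda)\\\hline
00&\ve^2a^2&1+\lambda\ve a\\
11&\ve^2\phi^2&1-\lambda\ve\phi\\
01&(a-\phi)^2/\ve^2+2a\phi&\ve+\lambda(a-\phi)-\lambda^2\ve a\phi\\
10&0&\ve
\end{array}
\]
In the case $01$ we have $z_j\ge a^2+\phi^2$, because $\ve\le1$. Equation (\ref{cond}) gives
\begin{equation}
Q_3\ge2\sum_{\langle ij\rangle}\big\langle t_{ij}(|\phi_i|-|\phi_j|)^2\big\rangle_{ij}.\label{Q3}
\end{equation}
All four terms are therefore nonnegative. Call their sum $Q(\phi)$.

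\smallskip\noindent\textbf{Lemma 3.} \textit{For every field, $\E D(\phi)^2=Q(\phi)$.}

\textit{Proof.} We work with formal power series in $\lambda$ through second order. To each history attach the vector
\[
v=e^{\lambda G}\prod_{j\in x}(1-p_jb_j)|x\rangle,\qquad p_j=\lambda\phi_j .
\]
It is a product state, with $v_j=|1\rangle-p_j|0\rangle$ on occupied sites and $v_j=|0\rangle$ on empty ones. By (i), an event changes only the factors on its own sites, and a head also multiplies $v$ by $e^{\lambda u_i/\eta}$. Hence $\cA v-Kv$ is a sum of site and bond terms. We list them, omitting the unchanged factors and giving each site its share of $\dot G$.

An empty site contributes
\[
\eta p^+|0\rangle+\eta\big(|1\rangle-p^+|0\rangle\big)-\eta|1\rangle=0 .
\]
An occupied site $i$ contributes
\begin{align*}
&(\mu-\eta p)v_i+\big(\eta e^{\lambda u/\eta}-\dot p\big)|0\rangle
-\big[(\mu-\eta p)|1\rangle+\eta|0\rangle\big]\\
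&\quad=\big[\eta p^2-\dot p-\mu p+\eta(e^{\lambda u/\eta}-1)\big]|0\rangle .
\end{align*}
An empty bond contributes nothing. A bond with $i$ occupied and $j$ empty contributes $-tp_j^{ij}|00\rangle$. A bond with both sites occupied contributes
\begin{align*}
&-Vv_iv_j+V|11\rangle+tp_j|01\rangle+tp_i|10\rangle\\
&\quad=(Vp_i+tp_j)\,|0\rangle v_j+(Vp_j+tp_i)\,v_i|0\rangle\\
&\qquad+(tp_i^2+tp_j^2+Vp_ip_j)|00\rangle .
\end{align*}
Replacing an occupied factor $v_i$ by $|0\rangle$ is the action of $b_i$. The coefficient of $b_iv$ that is linear in $\lambda$ is $u_i-d_i-\sum_jt_{ij}g_{ij}=0$. What remains is
\begin{align}
\cA v-Kv={}&\lambda^2\sum_{\langle ij\rangle}\big[t_{ij}(\phi_i^2+\phi_j^2)+V_{ij}\phi_i\phi_j\big]b_ib_jv\nonumber\\
&+\lambda^2\sum_i\Big(\eta\phi_i^2+\frac{u_i^2}{2\eta}\Big)b_iv+O(\lambda^3).\label{key}
\end{align}

Put $A=\sum_ja_j(x_0)b_j$, so that $v=e^{-\lambda A}|x_0\rangle$ at $\tau=0$. By (ii), summing over the occupations from the last site to the first gives
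\[
\sum_{x_0}e^{-\lambda A}|x_0\rangle\langle x_0|e^{\lambda A}=1 .
\]
Integrate Eq.~(\ref{key}) using Eq.~(\ref{fwd}) and Duhamel's formula. Then apply $\langle x_0|e^{\lambda A}S$ and sum over $x_0$. This yields
\begin{align*}
&\frac1Z\sum_{x_0}\int dW_\beta\,\langle x_0|e^{\lambda A}S|v\rangle\\
&\qquad=1+\frac{\lambda^2}2(Q_1+Q_2+Q_3)+O(\lambda^3).
\end{align*}
The matrix element on the left factorizes as $e^{\lambda G}\prod_jm_j(\lambda)$. Expanding $\ln m_j$ shows that it equals
\[
\langle x_0|S|x_\beta\rangle\exp\Big[\lambda D(\phi)-\frac{\lambda^2}2\sum_jz_j+O(\lambda^3)\Big].
\]
Comparing the coefficients of $\lambda^2$ proves the lemma. $\square$

\subsection{S-IV. Representation of observables}

\noindent\textbf{Lemma 4.} \textit{Every bounded $f$ with $\E f=0$ equals $D(\phi)$ for some field $\phi$.}

\textit{Proof.} First fix any initial values $a$ obeying (ii). We construct $\phi$ such that $D(\phi)=f+\kappa(x_0)$ for some function $\kappa$. Put
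\[
\tilde f=f+\kappa(x_0)-\sum_{j\notin x_0}a_js_j .
\]
For a history, let $F$ be the weighted integral of $\tilde f$ over all its continuations, including the factor $S$. Decomposing by the first event gives $\cA F=0$. We shall maintain the relation
\begin{equation}
G\,\psi_\tau(x)-\sum_{j\in x}\phi_j\,\psi_\tau(x-j)=F.\label{inv}
\end{equation}
At $\tau=0$ this relation fixes $\kappa=La-\E[f|x_0]$, where $L$ is a linear map independent of $f$.

At later times, require Eq.~(\ref{inv}) to hold just after each event that could be appended. Each event determines exactly one unknown. A tail on $j$ determines $\phi_j^+$, a hop $i\to j$ determines $\phi_j^{ij}$, and a head on $i$ determines $u_i$. The function $\psi$ is bounded above and away from zero, and $F$ is bounded. These unknowns are therefore affine functions of the current $(G,\phi)$ with bounded coefficients.

The definitions of $u_i$ and $G$ now form a linear differential equation for $(G,\phi)$ between events. Solving it successively on each event-free interval defines a field. Gr\"onwall's inequality gives (iii).

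The left side of Eq.~(\ref{inv}) is annihilated by $\cA$. This follows from the first-order part of Eq.~(\ref{key}) and from $\partial_\tau\psi=-K\psi$. Hence the difference $h$ of the two sides satisfies $\cA h=0$. Since $h$ vanishes just after every possible event, this reduces to $\dot h=E(x)h$. Thus $h$ stays zero. At $\tau=\beta$, Eq.~(\ref{inv}) says that $D(\phi)=f+\kappa$.

It remains to choose $a$ with $La=\E[f|x_0]$. Taking $f=0$ in the construction and using Lemma 2 shows that $La$ has mean zero. If $La=0$, the same field has $D(\phi)=0$, so $Q_4=0$ by Lemma 3. The case $00$ of the table then forces $a_j(x_0)=0$ whenever $j\notin x_0$. By (ii), $a=0$.

So $L$ is injective. Its domain has dimension $\sum_{j=1}^N2^{j-1}=2^N-1$, which is the dimension of the space of mean-zero functions of $x_0$. Hence $L$ is onto that space. $\square$

\subsection{S-V. Proof of Theorem 1}

\noindent\textbf{Lemma 5.} \textit{For every field, $\sum_cQ(\phi^c)\le73R^2Q(\phi)$.}

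\textit{Proof.} Cutting the field separates the terms $d_i$ and $g_{ij}$ in $u_i$, so we must bound them individually. Write $Q=Q(\phi)$ and
\begin{gather*}
Y=\eta^{-1}\sum_i\langle d_i^2\rangle_i,\qquad
\Theta=\sum_{i,j}\langle t_{ij}g_{ij}^2\rangle_i=\Theta_++\Theta_- .
\end{gather*}
Here $\Theta_+$ is the part with $j$ empty and $\Theta_-$ the part with $j$ occupied.

For $\Theta_-$, use $\phi_j^2\le2\phi_i^2+2(|\phi_i|-|\phi_j|)^2$. Equations (\ref{ratio}) and (\ref{Q3}) then give
\[
\Theta_-\le RQ_2+2RQ_3 .
\]

For $\Theta_+$, apply Lemma 2 to the field $\phi_j^2$. For this field $d_j$ becomes $2\phi_jd_j+U_j\phi_j^2$. Dropping the nonnegative terms containing $(\phi_j^+)^2$ and $a_j^2$, we find
\begin{align*}
\Theta_+\le{}&\Theta_--\sum_j\langle2\phi_jd_j+U_j\phi_j^2\rangle_j\\
&+\eta\,\E\!\int\sum_{j\in x}\phi_j^2\,d\tau+\E\sum_{j\in x_\beta}\phi_j(\beta)^2s_j'\\
\le{}&\Theta_-+\sqrt{2YQ_2}+RQ_2+RQ_4 .
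\end{align*}
The last step uses the Cauchy--Schwarz inequality, $|U_j|\le J$, Eq.~(\ref{ratio}), and $\phi_j(\beta)^2s_j'\le z_j/\ve$.

Since $d_i=u_i-\sum_jt_{ij}g_{ij}$, we also have $\sqrt Y\le\sqrt{Q}+\sqrt{R\Theta}$. Combining these bounds gives
\begin{align*}
\Theta&\le4RQ+\sqrt{2Q}\,\big(\sqrt Q+\sqrt{R\Theta}\big)\\
&\le(5R+\sqrt2)Q+\Theta/2 .
\end{align*}
As $R>1$, it follows that
\[
\Theta\le13RQ,\qquad Y\le28R^2Q .
\]

Now consider $\phi^c$. On a site of its color, $u_i$ becomes $\chi_pd_i+\dot\chi_p\phi_i$. Any other site $i$ has at most one neighbor $j$ of that color, and $u_i$ becomes $\chi_pt_{ij}g_{ij}$. No bond has both ends of that color. Using $\chi_0^2+\chi_1^2\le1$, Eq.~(\ref{ratio}) and the table, we obtain
\begin{align*}
\textstyle\sum_cQ_1(\phi^c)&\le2Y+2R^2Q_2+R\Theta,\\
\textstyle\sum_cQ_2(\phi^c)&\le Q_2,\\
\textstyle\sum_cQ_3(\phi^c)&\le R^2Q_2,\\
\textstyle\sum_cQ_4(\phi^c)&\le2R^2Q_4 .
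\end{align*}
The sum is at most $(56+13+4)R^2Q$. $\square$
\smallskip

Let $f$ be bounded with mean zero, and write $f=D(\phi)=\sum_cD(\phi^c)$ by Lemma 4. Lemmas 2, 3 and 5 give
\begin{align*}
\|f\|^2&=\sum_c\E\big[(f-P_cf)\,D(\phi^c)\big]\\
&\le\Big(\sum_c\|f-P_cf\|^2\Big)^{1/2}\big(73R^2\|f\|^2\big)^{1/2}.
\end{align*}
This proves Eq.~(\ref{poinc}), which extends to $L^2(\pi)$ by density.

For Eq.~(\ref{gap}) we use a standard argument for products of projections, valid for any order of the classes. Let $f_0=f$ and $f_c=P_cf_{c-1}$. Then
\[
\xi:=\|f\|^2-\|f_q\|^2=\sum_c\|f_c-f_{c-1}\|^2 .
\]
Since $(1-P_c)f_q=(1-P_c)(f_q-f_c)$, its squared norm is at most $(q-c)\xi$. Equation (\ref{poinc}) applied to $f_q$ gives $\|f_q\|^2\le\nu\xi$, with $\nu=73R^2q(q-1)/2$. Hence $\|f_q\|^2\le e^{-1/(1+\nu)}\|f\|^2$. Finally, $2(1+\nu)\le T_0$. $\square$

\subsection{S-VI. Thermalization and cost}

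The schedule is similar in spirit to the preparation of quantum Gibbs states by local recovery maps \cite{BK,HIY}. A \textit{cell} is one bond during an interval $[m/J,(m+1)/J)\cap[0,\beta]$. There are at most $d\cV$ cells.

Start with $t_{ij}=V_{ij}=0$ in every cell. The sites are then independent. Each is sampled exactly by drawing $n_j(0)$ and $n_j(\beta)$, bisecting the time axis for $O(\ln(2+\beta J))$ rounds, and filling in the worms.

Suppose that one more cell is switched on, changing $(\pi,Z)$ to $(\pi',Z')$. Scale the couplings of this cell by $\theta\in[0,1]$. A hop flips two sites, so Lemma 1 gives
\[
\partial_\theta\ln Z\le(t_{ij}R^2+|V_{ij}|)/J\le R^2 .
\]
The density
\[
\rho=\frac{d\pi}{d\pi'}=\frac{Z'}Z\,\mathbf 1[\text{no kink in the cell}]\;e^{\int_{\rm cell}V_{ij}n_in_jd\tau}
\]
is therefore at most $e^{R^2+1}$, and $\|\rho-1\|\le e^{R^2}$ in $L^2(\pi')$. By Theorem 1, $T$ sweeps for $\pi'$ bring $\pi$ within total variation distance $\delta/(d\cV)$ of $\pi'$.

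Only updates near the cell matter. Measure time in units of $1/J$, with $0$ and $\beta$ identified. Under a class update the density evolves by $P_c$, which is a product of commuting block projections. A block projection fixes any function that does not depend on that block. The region on which the density depends thus grows by $O(1)$ per class update. We obtain exactly the same distribution by updating only the blocks within a distance $r=O(T)$ of the cell.

Divide the cells greedily into $O(r^{d+1})$ batches, so that cells in a batch are more than $2r+O(1)$ apart. The local procedures in a batch read and write disjoint regions, and each uses only the couplings in its own region. Running them simultaneously is thus the same as running them one after another. Markov kernels do not increase the total variation distance, so the errors add up to at most $\delta$. Each batch takes $T$ sweeps, for a total of $O(T^{d+2})$. This proves Theorem 2. $\square$

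At bounded degree, the expected cost of a block update is linear in one plus the number of nearby events. Let $k$ be the total number of events under $\pi$ for time-independent couplings. Then $\E e^k=\tilde Z/Z$, where $\tilde Z$ has $t_{ij}$ and $\eta$ multiplied by $e$. The empty configuration gives $Z\ge1$, and $\Tr S=2^N$ gives $\tilde Z\le2^Ne^{e\beta JN}$. Jensen's inequality yields $\E k\le e\cV$, so a sweep costs $O(\cV)$ on average.

The load on individual blocks is also bounded. Given the past, an event $x\to x'$ occurs at the rate $k_e\psi_\tau(x')/\psi_\tau(x)$. By Lemma 1, the total rate at a site is at most $JR^2$. The number of its events in a window is thus dominated by a Poisson variable of mean $2R^2$. During thermalization, couple each stage to one started in equilibrium; these couplings all succeed except with probability $\delta$. In such a stage the density stays below $e^{R^2+1}$. A union bound then shows that all blocks contain $O(T)$ events throughout, with probability $1-O(\delta)$.

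\subsection{S-VII. Proof of Theorem 3}

(a) The number of worms is even, so on a fixed graph the probability of any worm is $O(\eta^2)$. Let $f$ indicate that there is no kink. Its variance has a positive limit as $\eta\to0$.

Every kink has an end that a given class update leaves fixed. If the configurations before and after the update are both worm-free, a jump at that end belongs to a kink in both. Hence $f$ is unchanged. By stationarity and a union bound, $f$ changes within $k$ sweeps with probability $O(kq\eta^2)$, which proves the claim.

For the extension to other updates on a torus, let $f$ indicate a worm-free configuration of zero winding number.

(b) Take 3-regular expander graphs, in which every set $x$ with $|x|\le N/2$ has at least $h|x|$ boundary bonds for a fixed $h>0$ \cite{HLW}. Choose the particle--hole symmetric value $\mu=3V/2$, and put $\gamma=|V|/2-t>0$. Since $b_i^\dagger b_j+b_j^\dagger b_i\le(n_i-n_j)^2$,
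\[
H_0\ge\gamma\sum_{\langle ij\rangle}(n_i-n_j)^2 .
\]
Set $\beta=16/(\gamma h)$ and $\beta\eta=e^{-16}$.

Let $k$ count the heads and tails. Replacing $\eta$ by $e^{16}\eta$ in $H_\eta$, and using $Z\ge1$ and $H_0\ge0$, gives $\E e^{16k}\le2^Ne^N$. Hence $\pi(k\ge N/8)\le(2/e)^N$.

If $k<N/8$ and $N/4\le|x_0|\le3N/4$, the particle number stays in $[N/8,7N/8]$. Let $\Pi$ project onto these particle numbers. On its range, $\Pi H_\eta\Pi\ge\gamma hN/8-\eta N$. Such configurations therefore have total weight at most
\[
\Tr\big(S\,\Pi e^{-\beta\Pi H_\eta\Pi}\Pi\big)\le2^Ne^{-2N+\beta\eta N}\le(2/e)^N .
\]
It follows that $\pi(N/4\le|x_0|\le3N/4)\le2(2/e)^N$.

The observable $f=\operatorname{sgn}(|x_0|-N/2)$ has mean zero by symmetry, and its variance tends to one. A color contains at most $N/4$ sites. A class update can therefore change $f$ only if it starts with $|x_0|$ in the range just bounded. Thus $f$ changes with probability at most $2q(2/e)^N$ per sweep. $\square$

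\begin{thebibliography}{99}
\bibitem{Loop} H. G. Evertz, G. Lana, and M. Marcu, Phys. Rev. Lett. \textbf{70}, 875 (1993).
\bibitem{Worm} N. V. Prokof'ev, B. V. Svistunov, and I. S. Tupitsyn, JETP \textbf{87}, 310 (1998).
\bibitem{DLA} O. F. Sylju{\aa}sen and A. W. Sandvik, Phys. Rev. E \textbf{66}, 046701 (2002).
\bibitem{Todo} S. Todo, H. Matsuo, and H. Shitara, Comput. Phys. Commun. \textbf{239}, 84 (2019).
\bibitem{PMWA} A. Masaki-Kato, T. Suzuki, K. Harada, S. Todo, and N. Kawashima, Phys. Rev. Lett. \textbf{112}, 140603 (2014); arXiv:1307.0328.
\bibitem{BG} S. Bravyi and D. Gosset, Phys. Rev. Lett. \textbf{119}, 100503 (2017).
\bibitem{RT} C. Rayudu and J. Takahashi, arXiv:2509.21683.
\bibitem{CS} E. Crosson and S. Slezak, Quantum \textbf{9}, 1788 (2025).
\bibitem{SA} J. S\'anchez-Segovia and \'A. M. Alhambra, arXiv:2610.03893.
\bibitem{CL} X. Chen and K. Liu, \textit{An FPRAS for counting common bases of two matroids}, arXiv:2610.06724.
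\bibitem{OAI} OpenAI, \textit{Approximate counting of common bases of two matroids}, preprint (2026), github.com/openai/math.
\bibitem{RTPZ} C. Rayudu, J. Takahashi, O. Parekh, and A. Zhao, arXiv:2611.10039.
\bibitem{CLV} Z. Chen, K. Liu, and E. Vigoda, \textit{Spectral independence via stability with applications to Holant-type problems}, in Proc. FOCS 2021.
\bibitem{BR} A. Blanca and M. T. Rafid, arXiv:2609.05750.
\bibitem{SF} M. Suzuki and M. E. Fisher, J. Math. Phys. \textbf{12}, 235 (1971).
\bibitem{KRSZ} F. Krzakala, A. Rosso, G. Semerjian, and F. Zamponi, Phys. Rev. B \textbf{78}, 134428 (2008).
\bibitem{STZ} G. Semerjian, M. Tarzia, and F. Zamponi, Phys. Rev. B \textbf{80}, 014524 (2009).
\bibitem{Knothe} H. Knothe, Michigan Math. J. \textbf{4}, 39 (1957).
\bibitem{CHL} M. Capitaine, E. P. Hsu, and M. Ledoux, Electron. Commun. Probab. \textbf{2}, 71 (1997).
\bibitem{TW} A. Toselli and O. Widlund, \textit{Domain Decomposition Methods: Algorithms and Theory} (Springer, 2005).
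\bibitem{BK} F. G. S. L. Brand\~ao and M. J. Kastoryano, Commun. Math. Phys. \textbf{365}, 1 (2019).
\bibitem{HIY} H. Hakoshima, A. Iwaki, and N. Yoshioka, arXiv:2609.39674.
\bibitem{HLW} S. Hoory, N. Linial, and A. Wigderson, Bull. Amer. Math. Soc. \textbf{43}, 439 (2006).
\end{thebibliography}

\end{document}
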